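# Rational Capability in Concurrent Games: A Short Completeness Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic R-CL of Li, Lorini and Mittelmann adds to coalition logic a modality for what a coalition can enforce with undominated strategies. We give a short, self-contained proof of its completeness, based on a canonical game in which each agent names a formula and a number. The same game yields strong completeness and the finite model property. We also show that soundness needs a hypothesis left implicit in the original paper, the existence of undominated strategies. Replacing one axiom gives a system that is sound and complete without this hypothesis.

**Keywords:** Coalition Logic; Dominance; Axiomatization

## 1 Introduction

Coalition logic (CL) [9] and alternating-time temporal logic (ATL) [1] describe what groups of agents can enforce in a concurrent game, whether or not they have any reason to do so. Li, Lorini and Mittelmann [7] equip such games with preferences over computations. This lets them separate ordinary capability from *rational* capability, where no member of the coalition may use a strongly dominated strategy. Their main proof-theoretic result [7, Theorem 3] states that an axiomatic system R-CL is sound and complete for the next-time language with both modalities.

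Their proof, the only one we know of, is an induction on modal degree. It puts formulas in normal form and finds a combinatorial condition, with three modal alternatives, that every valid clause satisfies. Establishing this condition requires "blueprints" and a theorem that realizes them by gluing models together. Each alternative is then turned into a formal derivation [7, Appendices D–G].

In this paper we replace all these steps by one canonical game. An action consists of a formula and a bid. Bids are costly, so rational agents bid zero. With each joint action of a coalition we associate the rational modality if all its bids are zero, and the ordinary modality otherwise. The resulting operators obey one list of laws, and a single argument treats both kinds of capability. The only outside result we use is Lindenbaum's lemma. In particular, we do not assume the completeness of CL.

The statement of [7, Theorem 3] needs one correction. The semantics of [7] allows all strategies of an agent to be dominated, and then one axiom fails. So the soundness half is false as printed. We prove:

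- the completeness half as stated in [7], together with strong completeness and the finite model property;
- soundness for the structures in which undominated strategies exist, which are exactly the structures that validate R-CL;
- the same results under stable preferences;
- soundness and completeness for *all* structures, after replacing the failing axiom.

Section 2 reviews earlier proofs and the ideas we take from them. Sections 3 and 4 recall the semantics and the language. Section 5 presents the canonical game and the main theorem, and Section 6 treats arbitrary structures. Full proofs are in Appendices A–G; the completeness argument is Appendices B–E.

## 2 Related work

Pauly [9] proved CL complete by building a canonical neighbourhood model and representing its effectivity functions by games. Goranko, Jamroga and Turrini [5] later corrected the representation theorem. Li and Ju [6] treated eight coalition logics by reduction on modal degree, which is the method followed in [7]. We need neither a representation theorem nor such a reduction.

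Our game belongs to the tradition of voting constructions. In the completeness proof for ATL by Goranko and van Drimmelen [4], agents vote for formulas, and a modular sum lets the opponents of a coalition defeat its other goals. Enqvist and Goranko [3] combine votes with bets that select a winner, who settles what the votes leave open. Naumov and Tao [8] build canonical systems from maximal consistent sets, with votes for formulas as actions. We borrow the votes and the modular choice of a winner from these works, none of which deals with undominated strategies. Successor states are found by the usual existence argument for a normal diamond [2].

The closest work is [7] itself. From its Appendix E we keep two ideas: a successor state records the actions played, so that preferences can single out the rational ones, and opponents refute a goal with dominated actions. Our contribution is to index the modality by the joint action and to play the game on maximal consistent sets. It then becomes unnecessary to determine which combinations of ordinary and rational capabilities are valid.

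## 3 Semantics

This section recalls the structures of [7].

### 3.1 Preliminaries

Fix a countable set $\mathit{Atm}$ of atoms and a set $\mathit{Ag}=\{1,\dots,n\}$ of agents, with $n\ge1$. Subsets of $\mathit{Ag}$ are *coalitions*.

**Definition 1 (CGS).** A *concurrent game structure* consists of a non-empty set $W$ of states, a set $\mathit{Act}$ of actions, a relation $R_\delta\subseteq W\times W$ for each $\delta\in\mathit{Act}^n$, and a valuation $V:W\to2^{\mathit{Atm}}$. Put
$$A_i(w)=\{\delta(i):R_\delta(w)\ne\emptyset\}.$$
We require that each $A_i(w)$ is non-empty, and that $R_\delta(w)$ has exactly one element, written $\mathit{succ}(w,\delta)$, whenever $\delta\in\prod_{i\in\mathit{Ag}}A_i(w)$.

These requirements restate constraints C1–C3 of [7]. A structure is *finite* if $W$ and $\mathit{Act}$ are finite.

**Definition 2 (Computations and strategies).** A *path* is a sequence of states in which each step belongs to some $R_\delta$. A *computation* is an infinite path $\lambda=\lambda(0)\lambda(1)\dots$. A *strategy* of agent $i$ assigns an element of $A_i(w_k)$ to each finite path $w_0\dots w_k$.

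For a tuple $F=(f_i)_{i\in C}$ of strategies, $\mathit{out}(w,F)$ is the set of computations $\lambda$ from $w$ such that, for every $k$, we have $\lambda(k)\,R_\delta\,\lambda(k+1)$ for some $\delta$ with $\delta(i)=f_i(\lambda(0)\dots\lambda(k))$ for all $i\in C$.

When $C=\mathit{Ag}$, this set contains a single computation.

### 3.2 Adding preferences

**Definition 3 (CGSP).** A *CGS with preferences* is a CGS together with a total preorder $\preceq_{i,w}$ on the computations from $w$, for every agent $i$ and state $w$. Its preferences are *stable* if, for every agent $i$, every successor $v$ of a state $w$, and all computations $\lambda,\lambda'$ from $v$,
$$\lambda'\preceq_{i,v}\lambda\iff w\lambda'\preceq_{i,w}w\lambda .$$

**Definition 4 (Dominance).** A strategy $f'$ of agent $i$ *dominates* her strategy $f$ at $w$ if, against every tuple of strategies of the other agents, $f'$ produces a computation from $w$ that is strictly $\preceq_{i,w}$-better than the one $f$ produces. Put
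$$A^r_i(w)=\{f(w): f\text{ is a strategy of }i\text{ not dominated at }w\}.$$
We call a CGSP *non-degenerate* if every $A^r_i(w)$ is non-empty.

Non-degeneracy is taken for granted in [7], for instance in its Appendix B. As in other games with infinitely many strategies, it can fail.

**Example 1 (Postponing).** There are two states, $u$ and $v$, and only the action of agent 1 matters. At $u$ she can stay or move to $v$, and $v$ is never left. At $u$ she ranks computations by the utility that gives $k$ to $u^kv^\omega$ (for $k\ge1$) and $0$ to $u^\omega$. The other agents are indifferent. These preferences are stable. Every strategy of agent 1 obtains some utility $k\ge0$ at $u$, and it is dominated by a strategy that obtains $k+1$. Hence $A^r_1(u)=\emptyset$.

## 4 Language

We write $[C]\varphi$ for the formula $\langle\!\langle C\rangle\!\rangle\mathsf X\varphi$ of [7], and $[C]^r\varphi$ for its rational counterpart. With $p\in\mathit{Atm}$ and $C\subseteq\mathit{Ag}$, the grammar is
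$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid[C]\varphi\mid[C]^r\varphi .$$
Atoms and connectives have their usual meaning. At a state $w$ of a CGSP:

- $[C]\varphi$ is true iff there is $F=(f_i)_{i\in C}$ such that $\varphi$ is true at $\lambda(1)$ for all $\lambda\in\mathit{out}(w,F)$;
- $[C]^r\varphi$ is true iff there is such an $F$ in which no $f_i$ is dominated at $w$.

A formula is *valid* in a CGSP if it is true at all its states.

Say that $\alpha\in\prod_{i\in C}A_i(w)$ *ensures* $\varphi$ at $w$ if $\varphi$ is true at $\mathit{succ}(w,\delta)$ for every $\delta\in\prod_{i\in\mathit{Ag}}A_i(w)$ extending $\alpha$. Every element of $A_i(w)$ is the first move of some strategy. Moreover, since play can always continue, the states $\lambda(1)$ with $\lambda\in\mathit{out}(w,F)$ are exactly the states $\mathit{succ}(w,\delta)$ with $\delta$ extending $(f_i(w))_{i\in C}$. This gives the following fact.

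**Fact 1.** *The formula $[C]\varphi$ is true at $w$ iff some $\alpha\in\prod_{i\in C}A_i(w)$ ensures $\varphi$ at $w$. The formula $[C]^r\varphi$ is true at $w$ iff some $\alpha\in\prod_{i\in C}A^r_i(w)$ does.*

**Example 2 (Postponing, continued).** At $u$, the formula $[\emptyset]^r\top$ is true and $[\{1\}]^r\top$ is false.

## 5 Axiomatization for R-CL

We recall the axioms, determine where they are sound, and then construct the canonical game.

**Definition 5 (The system R-CL [7]).** The axioms are the propositional tautologies and the following schemas.

| Name | Schema |
|---|---|
| NAAA | $\neg[C]\bot$ |
| NCS | $[C]\top$ |
| NP | $[\emptyset]^r\varphi\leftrightarrow[\emptyset]\varphi$ |
| MR | $[C]^r\varphi\to[C]\varphi$ |
| MG0 | $[\emptyset] (\varphi\to\psi)\to([C]\varphi\to[C]\psi)$ |
| MG1 | $[\emptyset]^r(\varphi\to\psi)\to([C]^r\varphi\to[C]^r\psi)$ |
| MC0 | $[C]\varphi\to[D]\varphi$, for $C\subseteq D$ |
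| MC1 | $[C]^r\varphi\to[D]^r\varphi$, for $C\subseteq D$ |
| Sup0 | $[C]\varphi\wedge[D]\psi\to[C\cup D] (\varphi\wedge\psi)$, for $C\cap D=\emptyset$ |
| Sup1 | $[C]^r\varphi\wedge[D]^r\psi\to[C\cup D]^r(\varphi\wedge\psi)$, for $C\cap D=\emptyset$ |
| Cro | $[C] (\varphi\vee\psi)\to[C]\varphi\vee[\mathit{Ag}]\psi$ |
| DGRC | $[\mathit{Ag}]^r(\varphi\vee\psi)\to[\mathit{Ag}]^r\varphi\vee[\mathit{Ag}]^r\psi$ |

The rules are modus ponens and N: from $\varphi$ infer $[\emptyset]\varphi$. Derivability is written $\vdash\varphi$.

Example 2 refutes an instance of MC1. The next lemma, proved in Appendix A, shows that degeneracy is the only obstacle to soundness.

**Lemma 1 (Soundness).** *In every CGSP, the axioms other than MC1 are valid and the rules preserve validity. The schema MC1 is valid in a CGSP iff that CGSP is non-degenerate.*

We turn to completeness. We write MCS for "maximal consistent set of formulas"; by Lindenbaum's lemma, every consistent set extends to an MCS. Fix a non-empty set $\Sigma$ of formulas closed under subformulas. For completeness alone, $\Sigma$ can be the whole language. A finite $\Sigma$ will give a finite model.

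**Definition 6 (Profiles).** An *action* is a pair $(\psi,k)$. Its *claim* $\psi$ is a member of $\Sigma$ or the negation of one, and its *bid* $k$ lies in $\{0,\dots,n\}$. A *profile* $\alpha$ assigns an action to each member of a coalition $C$, its domain. It is *full* if $C=\mathit{Ag}$, and *rational* if all its bids are $0$. Its *operator* is
$$\langle\alpha\rangle=\begin{cases}[C]^r&\text{if }\alpha\text{ is rational},\\ {[C]}&\text{otherwise.}\end{cases}$$

The following lemma restates the axioms in terms of these operators. Appendix B gives the derivations.

**Lemma 2 (Profile laws).** *Let $\Gamma$ be an MCS, let $\alpha,\beta$ be profiles with disjoint domains, and let $\delta$ be a full profile.*

- **(L1)** *If $\vdash\varphi\to\psi$ and $\langle\alpha\rangle\varphi\in\Gamma$, then $\langle\alpha\rangle\psi\in\Gamma$.*
- **(L2)** *$\langle\alpha\rangle\top\in\Gamma$ and $\langle\alpha\rangle\bot\notin\Gamma$.*
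- **(L3)** *If $\langle\alpha\rangle\varphi\in\Gamma$ and $\langle\beta\rangle\psi\in\Gamma$, then $\langle\alpha\cup\beta\rangle(\varphi\wedge\psi)\in\Gamma$.*
- **(L4)** *If $\langle\delta\rangle(\varphi\vee\psi)\in\Gamma$, then $\langle\delta\rangle\varphi\in\Gamma$ or $\langle\delta\rangle\psi\in\Gamma$.*
- **(L5)** *If $\langle\alpha\rangle\theta\in\Gamma$ and $\langle\alpha\rangle\varphi\notin\Gamma$, then $[\mathit{Ag}] (\theta\wedge\neg\varphi)\in\Gamma$.*

The game at $\Gamma$ has two rules. A claim is granted if $\Gamma$ says that those who make it can enforce it. In addition, the bids select one agent, whose claim is granted whenever possible.

**Definition 7 (Blocks and winner).** Fix an MCS $\Gamma$. Partition the domain of a profile $\alpha$ into classes of agents with the same claim. The restrictions of $\alpha$ to these classes are its *blocks*. A block $\beta$ with claim $\psi$ is *backed* if $\langle\beta\rangle\psi\in\Gamma$. Let $\theta_\alpha$ be the conjunction of the claims of the backed blocks of $\alpha$, or $\top$ if there are none.

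The *winner* of a full profile is the agent congruent modulo $n$ to the sum of the bids.

Outcomes that respect both rules exist by the standard argument for a normal diamond, given in Appendix C.

**Lemma 3 (Outcomes).** *Let $\Gamma$ be an MCS. Then $\langle\alpha\rangle\theta_\alpha\in\Gamma$ for every profile $\alpha$. Moreover, for every full profile $\delta$ there is an MCS $o(\Gamma,\delta)$ such that:*

- **(O1)** *$\theta_\delta\in o(\Gamma,\delta)$;*
- **(O2)** *if $\psi$ is the winner's claim and $\langle\delta\rangle(\theta_\delta\wedge\psi)\in\Gamma$, then $\psi\in o(\Gamma,\delta)$;*
- **(O3)** *if $\chi\in o(\Gamma,\delta)$, then $\langle\delta\rangle\chi\in\Gamma$.*

Fix such a function $o$. A profile $\alpha$ *forces* $\varphi$ at $\Gamma$ if $\varphi\in o(\Gamma,\delta)$ for every full $\delta\supseteq\alpha$.

The central step is the next lemma, proved in Appendix D. A coalition that has a capability according to $\Gamma$ exercises it by claiming its goal. If it lacks the capability, its opponents claim the negation and make one of themselves the winner.

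**Lemma 4 (Forcing).** *Let $\Gamma$ be an MCS, $\alpha$ a profile and $\varphi\in\Sigma$.*

1. *If $\langle\alpha\rangle\varphi\in\Gamma$ and every claim in $\alpha$ is $\varphi$, then $\alpha$ forces $\varphi$ at $\Gamma$.*
2. *If $\alpha$ forces $\varphi$ at $\Gamma$, then $\langle\alpha\rangle\varphi\in\Gamma$.*

It remains to charge the agents for their bids. Call two MCSs equivalent if they contain the same members of $\Sigma$. Choose one representative in each class, and write $\Gamma^*$ for the representative of $\Gamma$.

**Definition 8 (Canonical CGSP).** The states of $P_\Sigma$ are the pairs $(\Gamma,b)$, where $\Gamma$ is a representative and $b\in\{0,\dots,n\}^n$. All actions of Definition 6 are available to all agents at all states, and
$$\mathit{succ}\big((\Gamma,b),\delta\big)=\big(o(\Gamma,\delta)^*,\ \text{the vector of bids in }\delta\big),\qquad V(\Gamma,b)=\Gamma\cap\mathit{Atm}.$$
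The *cost* $c_i(\lambda)$ of a computation is the bid of $i$ recorded in $\lambda(1)$. We put $\lambda'\preceq_{i,w}\lambda$ iff $c_i(\lambda)\le c_i(\lambda')$.

An induction on formulas, given in Appendix E, turns Lemma 4 into a truth lemma.

**Lemma 5 (Truth).** *The CGSP $P_\Sigma$ is non-degenerate. A formula $\varphi\in\Sigma$ is true at its state $(\Gamma,b)$ iff $\varphi\in\Gamma$.*

The main theorem follows.

**Theorem 1.** *A formula is derivable in R-CL iff it is valid in all non-degenerate CGSPs. In particular, every formula valid in all CGSPs is derivable. Moreover:*

1. *every consistent set of formulas is satisfied at a state of a non-degenerate CGSP;*
2. *every underivable formula with $m$ subformulas is refuted in a non-degenerate CGSP with at most $2^m(n+1)^n$ states and $2m(n+1)$ actions.*

*Proof.* Soundness follows from Lemma 1. If $\nvdash\varphi$, let $\Sigma$ be the set of subformulas of $\varphi$, and take an MCS $\Gamma$ containing $\neg\varphi$. Then $\varphi\notin\Gamma^*$, so by Lemma 5 the formula $\varphi$ is false at $(\Gamma^*,b)$ for any $b$. This gives completeness and item 2. For item 1, extend the given set to an MCS and apply Lemma 5 with $\Sigma$ the whole language. ∎

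Charging a discounted sum of all future bids makes the preferences stable (Appendix F).

**Corollary 1.** *Theorem 1 remains true when all CGSPs are required to have stable preferences.*

## 6 Axiomatization for arbitrary preferences

Theorem 1 keeps the axioms of [7] and restricts the structures. One can also keep all the structures and weaken one axiom.

**Definition 9 (The system R-CL⁻).** The system R-CL⁻ is obtained from R-CL by replacing MC1 with
$$[C]^r\varphi\to[\{i\}]^r\top,\quad\text{for }i\in C.\tag{Ex}$$

Almost the same game works. Bids become unbounded, and an agent who should have no undominated strategy is made to prefer higher bids. Appendix G gives the details.

**Theorem 2.** *A formula is derivable in R-CL⁻ iff it is valid in all CGSPs. Every R-CL⁻-consistent set is satisfied at a state of a CGSP.*

## 7 Conclusion

Once the modality is read off the bids, one voting game proves completeness for ordinary and rational capability together. The game also gives finite countermodels, and it adapts to stable preferences and to structures without undominated strategies.

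Our results concern the next-time language. We neither use nor reprove the embedding and model checking results of [7]. An extension to "always" and "until" would need further ideas, since being undominated is a property of a whole strategy, while Fact 1 retains only its first move.

## A Proof of Lemma 1

We use Fact 1 at a state $w$.

- The sets $A_i(w)$ are non-empty, so every coalition has a joint action, and it extends to every larger coalition. This gives NCS, NAAA and MC0.
- NP holds because both products over $\emptyset$ consist of the empty joint action. MR holds because $A^r_i(w)\subseteq A_i(w)$.
- The antecedents of MG0 and MG1 say that $\varphi\to\psi$ is true at all successors of $w$. Then whatever ensures $\varphi$ ensures $\psi$.
- For Sup0 and Sup1, take the union of the two witnesses.
- For Cro, suppose $\alpha$ ensures $\varphi\vee\psi$ but not $\varphi$. Some extension of $\alpha$ to $\mathit{Ag}$ leads to a $\psi$-state, and so ensures $\psi$.
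- DGRC holds because a joint action of $\mathit{Ag}$ has only one outcome.

Modus ponens preserves validity. So does N, since a formula true at all states is true at all successors.

In a non-degenerate CGSP, a witness for $[C]^r\varphi$ extends to $D\supseteq C$ by elements of the sets $A^r_i(w)$, so MC1 is valid. If instead $A^r_i(w)=\emptyset$, the instance $[\emptyset]^r\top\to[\{i\}]^r\top$ is false at $w$. ∎

## B Proof of Lemma 2

By MG0, or by MG1 and NP,
$$\vdash[\emptyset] (\varphi\to\psi)\to(\langle\alpha\rangle\varphi\to\langle\alpha\rangle\psi).\tag{1}$$

**(L1)** Apply rule N and (1).

**(L2)** NCS gives $[C]\top$. From $[\emptyset]\top$ we get $[C]^r\top$ by NP and MC1. NAAA gives $\neg[C]\bot$, and MR then gives $\neg[C]^r\bot$.

**(L3)** The profile $\alpha\cup\beta$ is rational iff both $\alpha$ and $\beta$ are. In that case use Sup1. Otherwise use MR to pass to ordinary operators, and then Sup0.

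**(L4)** This is DGRC if $\delta$ is rational, and Cro with $C=\mathit{Ag}$ otherwise.

**(L5)** The formula $(\theta\to\varphi)\vee(\theta\wedge\neg\varphi)$ is a tautology. By N and Cro,
$$\vdash[\emptyset] (\theta\to\varphi)\vee[\mathit{Ag}] (\theta\wedge\neg\varphi).$$
By (1) and the hypotheses, the first disjunct is not in $\Gamma$. Hence the second is. ∎

## C Proof of Lemma 3

For a backed block $\beta$ of $\alpha$ with claim $\psi$ we have $\langle\beta\rangle\psi\in\Gamma$. For any other block we have $\langle\beta\rangle\top\in\Gamma$ by (L2). Joining the blocks by (L3) and simplifying by (L1) gives $\langle\alpha\rangle\theta_\alpha\in\Gamma$. For empty $\alpha$ this is (L2).

Now let $\delta$ be full and let $\psi$ be the winner's claim. Put $\gamma=\theta_\delta\wedge\psi$ if $\langle\delta\rangle(\theta_\delta\wedge\psi)\in\Gamma$, and $\gamma=\theta_\delta$ otherwise. In both cases $\langle\delta\rangle\gamma\in\Gamma$. Consider the set
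$$\{\gamma\}\cup\{\neg\chi:\langle\delta\rangle\chi\notin\Gamma\}.$$
If it were inconsistent, we would have $\vdash\gamma\to\chi_1\vee\dots\vee\chi_k$ with no $\langle\delta\rangle\chi_j$ in $\Gamma$. Then (L1) would give $\langle\delta\rangle(\chi_1\vee\dots\vee\chi_k)\in\Gamma$. This contradicts (L4) if $k\ge1$, and (L2) if $k=0$. So the set is consistent, and any MCS extending it satisfies (O1)–(O3). ∎

## D Proof of Lemma 4

Let $C$ be the domain of $\alpha$.

**Item 1.** Let $\delta\supseteq\alpha$ be full.

If $C\neq\emptyset$, then $\delta$ has a block $\beta\supseteq\alpha$ with claim $\varphi$. Both $\langle\alpha\rangle\varphi$ and $\langle\beta\setminus\alpha\rangle\top$ are in $\Gamma$, so $\langle\beta\rangle\varphi\in\Gamma$ by (L3) and (L1). Thus $\beta$ is backed, and $\varphi\in o(\Gamma,\delta)$ by (O1).

If $C=\emptyset$, suppose $\neg\varphi\in o(\Gamma,\delta)$. Then $\langle\delta\rangle\neg\varphi\in\Gamma$ by (O3), so $\langle\delta\rangle(\varphi\wedge\neg\varphi)\in\Gamma$ by (L3). This contradicts (L1) and (L2).

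**Item 2.** If $C=\mathit{Ag}$, this is (O3). So let $C\neq\mathit{Ag}$ and suppose $\langle\alpha\rangle\varphi\notin\Gamma$. Since $\langle\alpha\rangle\theta_\alpha\in\Gamma$ by Lemma 3, (L5) gives
$$[\mathit{Ag}] (\theta_\alpha\wedge\neg\varphi)\in\Gamma.\tag{2}$$

Extend $\alpha$ to a full profile $\delta$ in which all agents outside $C$ claim $\neg\varphi$ with positive bids, and one of them is the winner. This is possible because the bids $1,\dots,n$ of a single agent cover all residues modulo $n$. As $\delta$ contains a positive bid, $\langle\delta\rangle=[\mathit{Ag}]$.

Every block of $\delta$ either has claim $\neg\varphi$ or is a block of $\alpha$. Hence
$$\vdash(\theta_\alpha\wedge\neg\varphi)\to(\theta_\delta\wedge\neg\varphi).$$
By (2) and (L1), $\langle\delta\rangle(\theta_\delta\wedge\neg\varphi)\in\Gamma$. By (O2), $\neg\varphi\in o(\Gamma,\delta)$. So $\alpha$ does not force $\varphi$. ∎

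## E Proof of Lemma 5

The cost of a strategy at a state $w$ is its opening bid, whatever the others do. So a strategy that opens with bid $0$ is undominated, and it dominates every strategy that opens with a positive bid. Therefore
$$A^r_i(w)\text{ is the set of actions with bid }0.\tag{3}$$
In particular, $P_\Sigma$ is non-degenerate.

We prove the equivalence by induction on $\varphi\in\Sigma$. Atoms are covered by the definition of $V$, and connectives by maximal consistency. Let $\varphi$ be $[C]\psi$ or $[C]^r\psi$. By the induction hypothesis, $\psi$ is true at $\mathit{succ}((\Gamma,b),\delta)$ iff $\psi\in o(\Gamma,\delta)^*$. Since $\psi\in\Sigma$, this holds iff $\psi\in o(\Gamma,\delta)$. By Fact 1 and (3), it therefore suffices to show:

- $[C]\psi\in\Gamma$ iff some profile with domain $C$ forces $\psi$ at $\Gamma$;
- $[C]^r\psi\in\Gamma$ iff some rational profile with domain $C$ forces $\psi$ at $\Gamma$.

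Suppose $\alpha$ has domain $C$ and forces $\psi$. Then $\langle\alpha\rangle\psi\in\Gamma$ by Lemma 4(2). If $\alpha$ is rational, this formula is $[C]^r\psi$. In either case $[C]\psi\in\Gamma$, using MR if needed.

Conversely, if $[C]^r\psi\in\Gamma$, let $\alpha$ assign $(\psi,0)$ to every member of $C$. If $[C]\psi\in\Gamma$, let it assign $(\psi,1)$. In both cases $\langle\alpha\rangle\psi\in\Gamma$, where the second case uses NP when $C=\emptyset$. By Lemma 4(1), $\alpha$ forces $\psi$. ∎

## F Proof of Corollary 1

Write $b_i(w)$ for the bid of $i$ recorded in the state $w$. In Definition 8, replace the cost by
$$c_i(\lambda)=\sum_{t\ge1}2^{-t}\,b_i(\lambda(t)).$$
If $\lambda$ starts at a successor $v$ of $w$, then $c_i(w\lambda)=\tfrac12\big(b_i(v)+c_i(\lambda)\big)$. So the preferences are stable.

A strategy that always plays the action $(\psi,0)$ has cost $0$. It is therefore undominated, and it dominates every strategy that opens with a positive bid. Thus (3) still holds. The proof of Lemma 5 uses the preferences only through (3), so Lemma 5 and Theorem 1 follow as before. ∎

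## G Proof of Theorem 2

If $[C]^r\varphi$ is true at $w$, then $A^r_i(w)\ne\emptyset$ for all $i\in C$. So Ex is valid in every CGSP, and soundness follows from Lemma 1.

For completeness, take MCSs of R-CL⁻ and put $G_\Gamma=\{i:[\{i\}]^r\top\in\Gamma\}$. Make three changes to the construction.

1. Bids, including those recorded in states, range over all natural numbers.
2. A profile is *rational at $\Gamma$* if its bids are all $0$ and its domain is included in $G_\Gamma$. When working at $\Gamma$, define $\langle\alpha\rangle$ with this notion.
3. At a state $(\Gamma,b)$, an agent $i\in G_\Gamma$ prefers lower values of $c_i$, as in Definition 8, and an agent $i\notin G_\Gamma$ prefers higher values.

Appendix B used MC1 only to obtain $[C]^r\top\in\Gamma$ for the domain $C$ of a rational profile. Now $C\subseteq G_\Gamma$, so this follows from $[\emptyset]^r\top$ by Sup1 and (L1). It is still true that a disjoint union of profiles is rational iff both parts are. Hence Lemma 2 holds. Appendices C and D use only Lemma 2, the availability of the bids $1,\dots,n$, and the fact that a profile with a positive bid is not rational. They apply unchanged.

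Let $w=(\Gamma,b)$. For $i\in G_\Gamma$, statement (3) holds as before. For $i\notin G_\Gamma$, every strategy is dominated by one with a higher opening bid, so $A^r_i(w)=\emptyset$. Thus $\prod_{i\in C}A^r_i(w)$ is exactly the set of profiles with domain $C$ that are rational at $\Gamma$.

The induction of Appendix E now needs one additional observation. If $[C]^r\psi\in\Gamma$, then $C\subseteq G_\Gamma$ by Ex, so the profile assigning $(\psi,0)$ to every member of $C$ is rational at $\Gamma$. The equivalence of Lemma 5 follows. Taking $\Sigma$ to be the whole language shows that every consistent set is satisfiable, and hence that every valid formula is derivable. ∎
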